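\documentclass[a4paper,10pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\RP}{\mathbb RP}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Jo}{J_\circ}
\newcommand{\W}{\mathcal W}
\newcommand{\vv}{\mathfrak v}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ph}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
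\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}

\title[Submanifolds of nearly K\"ahler $\CP^3$]{Totally umbilical, Codazzi and minimal submanifolds of nearly K\"ahler $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All totally umbilical submanifolds and all Codazzi submanifolds of the nearly K\"ahler $\CP^3$ are classified, in every dimension and with no assumption involving the almost complex structure. In particular, the totally umbilical ones are totally geodesic or parts of complex projective lines. We also determine the extrinsically homogeneous surfaces, and the minimal surfaces that are totally real for both the nearly K\"ahler and the K\"ahler structure. The latter include infinitely many new tori.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{nearly K\"ahler} when $\nabla J$ is skew-symmetric \cite{Gray}. The strict examples of dimension six are among the building blocks in Nagy's structure theorem \cite{Nagy}. By a theorem of Butruille \cite{Butruille}, the simply connected homogeneous ones are $\Sph^6$, $\Sph^3\times\Sph^3$, the flag manifold of $\C^3$, and $\CP^3$. The last of these also carries the K\"ahler complex structure $\Jo$.

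Most of what is known about submanifolds of nearly K\"ahler $\CP^3$ concerns one class at a time. Almost complex curves were studied by Xu \cite{Xu} and Aslan \cite{Aslan1}, and Lagrangians by Storm \cite{Storm}, Aslan \cite{Aslan2}, and Liefsoens and Van der Veken \cite{LV}. Totally umbilical hypersurfaces were excluded by Deschamps and Loubeau \cite{DL}, and Codazzi hypersurfaces (those for which $\nabla h$ is totally symmetric, $h$ being the second fundamental form) by Liefsoens \cite{L}. Lorenzo-Naveiro and Rodr\'iguez-V\'azquez \cite{LR} found all totally geodesic submanifolds.

The work closest to ours is that of Liefsoens, Ma and Vrancken \cite{LMV}. Among the \emph{totally real surfaces}, they classified the extrinsically homogeneous ones (flat tori and one sphere), the Codazzi ones (products of two curves) and the totally umbilical ones (the same sphere). They also showed that exactly two of the homogeneous examples are minimal, and that both are totally real for $\Jo$. For totally real minimal surfaces in $\Sph^6$, see \cite{BVW}.

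In this paper, we remove the hypothesis ``totally real'' from these three classifications. In the last two, we remove the restriction on the dimension as well. Sections \ref{sec:description} and \ref{sec:frame} set up moving frames, and Section \ref{sec:examples} presents the examples. Section \ref{sec:higher} deals with dimensions three, four and five. The homogeneous surfaces are listed in Proposition \ref{prop:homogeneous}, which is elementary. Theorem \ref{thm:codazzi} shows that a Codazzi submanifold is totally geodesic, or is a product of two curves, or arises from a superminimal surface of $\Sph^4$ in one of two ways. Our main result, Theorem \ref{thm:umbilical}, states that a totally umbilical submanifold is totally geodesic or an open part of a complex projective line. Thus the sphere of \cite{LMV} is the totally real member of a one-parameter family, and there is nothing else. Surfaces are the hard case here, because the Codazzi equation does not restrict their tangent planes.

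Finally, Theorem \ref{thm:minimal} classifies the minimal surfaces that are totally real for both $J$ and $\Jo$, without assuming homogeneity. They lie in a totally geodesic $\RP^3$ or belong to a family of rotation surfaces, which contains infinitely many tori (Corollary \ref{cor:tori}). We do not know whether every minimal totally real surface is totally real for $\Jo$.

Throughout, submanifolds are connected, immersed and of dimension between two and five.

\section{Description of the nearly K\"ahler $\CP^3$}\label{sec:description}

We use structure equations as in \cite{Xu,Aslan1}, written for $\SO(5)$. A point of $\CP^3$ is a point $E_0\in\Sph^4\subset\R^5$ together with a positive orthogonal complex structure on $T_{E_0}\Sph^4$. Let $E_1,E_2\in\C^5$ be a unitary basis of its $(1,0)$-space. The Maurer--Cartan form of $\SO(5)$ is given by
\begin{equation}\label{eq:MC}
\begin{aligned}
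dE_0&=\omega_1E_1+\omega_2E_2+\bar\omega_1\bar E_1+\bar\omega_2\bar E_2,\\
dE_1&=-\bar\omega_1E_0+\kappa_{11}E_1+\kappa_{21}E_2-\omega_3\bar E_2,\\
dE_2&=-\bar\omega_2E_0+\kappa_{12}E_1+\kappa_{22}E_2+\omega_3\bar E_1.
\end{aligned}
\end{equation}
The nearly K\"ahler metric is $g=\sum|\omega_j|^2$. The $(1,0)$-forms of $J$ are $\omega_1,\omega_2,\omega_3$, and those of $\Jo$ are $\omega_1,\omega_2,\bar\omega_3$. The Fubini--Study metric is $\hf|\omega_1|^2+\hf|\omega_2|^2+|\omega_3|^2$. The words vertical and horizontal refer to the twistor fibration $E_0\colon\CP^3\to\Sph^4$. Besides the elements of $\SO(5)=\Sp(2)/\{\pm1\}$, the map $\iota(E_0,E_1,E_2)=(E_0,\bar E_1,\bar E_2)$ is an isometry.

We identify tangent vectors with columns in $\C^3$ by means of $\omega=(\omega_1,\omega_2,\omega_3)^T$, and write $e_1,e_2,e_3$ for the standard basis. Extend $\kappa$ to an $\mathfrak{su}(3)$-valued form by $\kappa_{13}=\kappa_{23}=0$ and $\kappa_{33}=-\kappa_{11}-\kappa_{22}$. The frames considered so far are called \emph{standard}. We also allow the frames obtained from them by a map $U$ into $\SU(3)$, which replaces $(\omega,\kappa)$ by $(U^{-1}\omega,\,U^{-1}\kappa U+U^{-1}dU)$.

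Let $\xi$ be a unit vertical vector and $\Pi=\xi\xi^*$, so that $\Pi=\diag(0,0,1)$ in a standard frame. Put $W=\omega\wedge\omega^*$, that is, $W(X,Y)=XY^*-YX^*$. Differentiating \eqref{eq:MC} gives the following equations in a standard frame, and hence in every frame:
\begin{gather}
d\omega_1=-\textstyle\sum_j\kappa_{1j}\wedge\omega_j+\bar\omega_2\wedge\bar\omega_3\quad\text{and cyclically},\label{eq:torsion}\\
d\xi+\kappa\xi=i\nu\xi\quad\text{for a real one-form }\nu,\label{eq:xi}\\
\Omega:=d\kappa+\kappa\wedge\kappa=W-\Pi W-W\Pi-\tr(\Pi W)I+\big(5\tr(\Pi W)-\tr W\big)\Pi.\label{eq:Omega}
\end{gather}
By \eqref{eq:torsion}, the Levi-Civita connection is
\begin{equation}\label{eq:LC}
\nabla_XY=dY(X)+\kappa(X)Y-\hf\overline{X\times Y}.
\end{equation}
Computing its curvature and expanding the double cross products, we get
\begin{equation}\label{eq:R}
R(X,Y)Z=g(Y,Z)X-g(X,Z)Y+\W(X,Y)Z,\qquad \W=\Omega-\tfrac34W+\tfrac14(\tr W)I.
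\end{equation}
In a standard frame, with $W'$ the upper left $2\times2$ block of $W$,
\begin{equation}\label{eq:Weyl}
4\W=\begin{pmatrix}W'+(\tr W'-3W_{33})I_2&-3W_{j3}\\-3W_{3j}&6W_{33}-3\tr W'\end{pmatrix}.
\end{equation}
This tensor is invariant under $\U(2)\times\U(1)$.

\begin{lemma}\label{lem:congruence}
Suppose that two maps of a connected manifold into $\CP^3$ have frames along them with the same $\omega$, $\kappa$ and $\Pi$. Then a unique element of $\SO(5)$ takes the first map and its frame to the second.
\end{lemma}
\begin{proof}
Locally, one and the same change of frame makes both frames standard. We then have two maps into $\SO(5)$ with the same Maurer--Cartan form.
\end{proof}

We will use \cite[Theorem A]{LR}. Up to congruence, the complete totally geodesic submanifolds are a twistor fibre, the twistor lift of a great two-sphere, a Lagrangian $\RP^3$, and an almost complex sphere $\Sigma_0$. The sphere $\Sigma_0$ is neither vertical nor horizontal, and it is an orbit of the subgroup $\SU(2)\subset\Sp(2)$ that is irreducible on $\C^4$.

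\section{A frame for surfaces}\label{sec:frame}

Let $M$ be a surface with a local complex coframe $\ph$, so that $g=|\ph|^2$ and $d\ph=-i\rho\wedge\ph$ with $\rho$ real. The coefficients of $\ph$ and $\bar\ph$ in $\omega$ are Hermitian orthogonal vectors. Hence, on an open set where $M$ is nowhere almost complex, there is a unique frame with
\begin{equation}\label{eq:adapted}
\omega=(a\ph,\,b\bar\ph,\,0)^T,\qquad a,b>0,\quad a^2+b^2=1.
\end{equation}
An almost complex surface has frames of this form with $(a,b)=(1,0)$. We write
\[
\xi=(x,y,z)^T,\qquad\alpha=a^2,\qquad\beta=b^2,\qquad T=\alpha-\beta,\qquad s=\alpha|x|^2-\beta|y|^2.
\]
The two K\"ahler forms restrict to $\frac i2T\,\ph\wedge\bar\ph$ and $\frac i4(T-3s)\,\ph\wedge\bar\ph$. So $M$ is totally real for both $J$ and $\Jo$ exactly when $T=s=0$. Omitting the factor $\ph\wedge\bar\ph$, we have $W=\diag(\alpha,-\beta,0)$ and
\begin{equation}\label{eq:Omegasurface}
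\begin{aligned}
\Omega_{21}&=(5s-2T)\bar xy,&\Omega_{31}&=(5s-T-\alpha)\bar xz,\\
\Omega_{32}&=(5s-T+\beta)\bar yz,&\Omega_{33}&=-s+(5s-T)|z|^2.
\end{aligned}
\end{equation}

A function $F$ has \emph{weight} $j$ if it is multiplied by $e^{-ij\theta}$ when $\ph$ is replaced by $e^{i\theta}\ph$. Its covariant derivatives are defined by $dF-ij\rho F=\pd F\,\ph+\pb F\,\bar\ph$, and have weights $j+1$ and $j-1$. The functions $x,y,z$ have weights $-1,1,0$, and for them we also subtract $i\nu F$ on the left. For functions of weight zero that do not depend on the phase of $\xi$, we have $\pd\pb=\pb\pd$.

Assume $ab\ne0$. Equation \eqref{eq:torsion} says that we can write
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_{11}=i\rho+p_1\ph-\bar p_1\bar\ph,\qquad\kappa_{22}=-i\rho+p_2\ph-\bar p_2\bar\ph,\qquad\kappa_{21}=-C\ph+\mu\bar\ph,\\
\kappa_{31}=A\ph+b(\eta+\hf)\bar\ph,\qquad\kappa_{32}=a(\eta-\hf)\ph+\bar B\bar\ph,\\
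\text{where}\qquad\pd a=ap_1-b\mu,\qquad\pd b=a\mu-bp_2.
\end{gathered}
\end{equation}
The weights of $A,B,C,\mu,\eta$ are $2,2,3,1,0$. By \eqref{eq:LC}, a tangent vector $X$ with $\ph(X)=\zeta$ satisfies
\begin{equation}\label{eq:h}
h(X,X)=\zeta^2\begin{pmatrix}\pd a+ap_1\\-aC\\aA\end{pmatrix}+\bar\zeta^2\begin{pmatrix}b\bar C\\\pb b-b\bar p_2\\b\bar B\end{pmatrix}+2|\zeta|^2\begin{pmatrix}-b\bar\mu\\a\mu\\ab\eta\end{pmatrix}.
\end{equation}
Thus $M$ is minimal if and only if $\mu=\eta=0$, and totally umbilical if and only if the first two columns vanish.

\section{Examples}\label{sec:examples}

The \emph{twistor lift} of an oriented surface in $\Sph^4$ is given by the frames for which $E_1$ spans the $(1,0)$-tangent space of the surface.

\subsection{Complex projective lines}\label{sec:lines}
The lines of $\CP^3$ are the twistor fibres and the twistor lifts of round two-spheres, see \cite{BFLPP}. A round sphere has a frame with $\omega_2=0$ and $dE_2=c\,dE_0$ for a constant $c\ge0$. By \eqref{eq:MC}, this means $\omega_3=c\bar\omega_1$, $\kappa_{12}=c\omega_1$ and $\kappa_{22}=0$. For $c>0$, a cyclic permutation of the frame gives \eqref{eq:adapted} with constant $a/b=c$ and
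\begin{equation}\label{eq:line}
\xi=e_1,\qquad\kappa_{21}=\kappa_{31}=\kappa_{33}=0,\qquad\kappa_{32}=-a\ph.
\end{equation}
Conversely, \eqref{eq:line} with $a,b$ constant implies that $E_2-cE_0$ is constant, so the surface is part of a line.

By \eqref{eq:h}, these lines are totally umbilical, with mean curvature vector of length $ab$. The remaining lines are totally geodesic. The line with $a=b$ is the totally real sphere of \cite{LMV}.

\subsection{Examples from superminimal surfaces}
An oriented surface $\Sigma\subset\Sph^4$ is \emph{superminimal} if its twistor lift is horizontal \cite{Bryant}. Every horizontal surface arises in this way: $\omega_3=0$ forces $\omega_1\wedge\omega_2=0$ by \eqref{eq:torsion}, so the surface is almost complex.

For a superminimal $\Sigma$, let $L_\Sigma$ be the circle bundle of those complex structures that map the tangent plane of $\Sigma$ to its normal plane. It is Lagrangian for $J$ and for $\Jo$ \cite{Storm}; see also \cite{Aslan2}. If $\Sigma$ is a great sphere, then $L_\Sigma$ is the totally geodesic $\RP^3$.

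\subsection{Product surfaces}
Take a curve in $\Sph^4$ and a curve in the fibre over one of its points, and move the second along the first by parallel transport. We call the result a \emph{product surface}. Its tangent planes are \emph{mixed}, that is, spanned by a vertical and a horizontal vector. Conversely, a surface with mixed tangent planes projects locally onto a curve and is foliated by horizontal lifts of that curve, so it is locally a product surface. These are the totally real Codazzi surfaces of \cite{LMV}.

\subsection{Rotation surfaces}\label{sec:rotation}
Let $u_1,u_2,u_3,n_1,n_2$ be a positive orthonormal basis of $\R^5$. Let $\ell$ be the twistor lift, with $E_2=(n_1-in_2)/\sqrt2$, of the unit sphere $\{x_1u_1+x_2u_2+x_3u_3\}$. For $c_1\ge c_2\ge0$ with $c_1>0$, define $K\in\mathfrak{so}(5)$ by
\[
Ku_j=c_jn_j,\qquad Kn_j=-c_ju_j\quad(j=1,2),\qquad Ku_3=0.
\]
We regard $K$ as a Killing field on $\CP^3$. By \eqref{eq:MC}, $|K|^2=\hf|KE_0|^2+|\langle KE_2,E_1\rangle|^2$, where $\langle\,,\rangle$ is complex bilinear. On $\ell$ this gives
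\begin{equation}\label{eq:K}
4|K|^2=c_1^2(1+x_1^2)+c_2^2(1+x_2^2)-2c_1c_2x_3.
\end{equation}
For a regular curve $\gamma$ in $\ell$ along which $K\neq0$, we call $(\theta,t)\mapsto e^{\theta K}\gamma(t)$ a \emph{rotation surface}.

\begin{proposition}\label{prop:rotation}
A rotation surface is totally real for $J$ and for $\Jo$. It is minimal if and only if $\gamma$ is a geodesic of the round metric of $\ell$ multiplied by \eqref{eq:K}.
\end{proposition}
\begin{proof}
The isometry $\sigma=\diag(1,1,1,-1,-1)$ fixes $\ell$ pointwise, acts as $-1$ on its normal bundle and reverses $K$. So $K$ is normal to $\ell$. As $T\ell$ is invariant under $J$ and $\Jo$, the first claim follows.

The second is the usual equivariant reduction \cite{HL}. Along $\gamma$, the mean curvature vector is fixed by $\sigma$, hence tangent to $\ell$. Its component along the unit normal $N$ of $\gamma$ in $\ell$ is $\hf(k_\gamma-N\log|K|)$, where $k_\gamma$ is the geodesic curvature. This vanishes exactly for the geodesics of $|K|^2g|_\ell$.
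\end{proof}

\section{Submanifolds of dimension at least three}\label{sec:higher}

If $M$ is Codazzi or totally umbilical, then by the Codazzi equation each tangent space $\vv$ satisfies
\begin{equation}\label{eq:weak}
4\W(X,Y)Z\equiv g(Y,Z)LX-g(X,Z)LY\pmod\vv,\qquad X,Y,Z\in\vv.
\end{equation}
Here $L=0$ in the first case and $L=4\nabla^\perp H$ in the second, with $H$ the mean curvature vector.

\begin{lemma}\label{lem:algebra}
In a standard frame, let $\vv\subset\C^3$ be a real subspace of dimension $3$, $4$ or $5$ that satisfies \eqref{eq:weak} for some linear map $L$. Then $\vv$ is a complex plane, or it is the image of $\R^3$ under an element of $\U(2)\times\U(1)$.
\end{lemma}
\begin{proof}
As $\vv$ contains a horizontal unit vector, we may assume $e_1\in\vv$. Let $\uu=\vv\cap e_1^\perp$. Write its elements as $Y=(iY_1,Y_2,Y_3)$ with $Y_1$ real, and put
\[
\Gamma Y=i(0,Y_2,-3Y_3),\qquad Q(Y,Z)=\bar Y_2Z_2-3\bar Y_3Z_3.
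\]
By \eqref{eq:Weyl}, we have $4\W(e_1,Y)Z=(4Y_1Z_1+Q(Y,Z))e_1-Z_1\Gamma Y-2Y_1\Gamma Z$ for $Y,Z\in\uu$. Hence
\begin{equation}\label{eq:Gamma}
\im Q(Y,Z)\,ie_1-Z_1\Gamma Y-2Y_1\Gamma Z\equiv g(Y,Z)Le_1\pmod\vv.
\end{equation}
Taking $Y=Z\ne0$ with $Y_1=0$, we find $Le_1\equiv0$.

Suppose that $Y_1\ne0$ for some $Y\in\uu$. Symmetrising \eqref{eq:Gamma} gives $Z_1\Gamma Y+Y_1\Gamma Z\in\vv$ for all $Z\in\uu$. It follows first that $\Gamma Y\in\uu$, and then that $\Gamma\uu\subset\uu$. Now $\Gamma^2$ has the eigenvalues $0,-1,-9$ on $\R ie_1,\C e_2,\C e_3$. So $\uu$ is a sum of some of these three spaces, including the first, and $\vv$ is a complex plane.

Otherwise $\uu\subset\C e_2\oplus\C e_3$, and \eqref{eq:Gamma} shows that $\uu$ is isotropic for the symplectic form $\im Q$. Thus $\dim\uu=2$. Choose an orthonormal basis $Y,Z$ of $\uu$ with $\re(\bar Y_3Z_3)=0$. Then $\bar Y_2Z_2=3\bar Y_3Z_3$, and this number is imaginary. If it is zero, one basis vector lies in $\C e_2$ and the other in $\C e_3$, as claimed.

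If it is not zero, we may assume $Y=(0,c,d)$ and $Z=i(0,c',d')$ with real entries and $cc'=3dd'\ne0$. From \eqref{eq:Weyl} and $c^2+d^2=1$, we find
\[
4\W(Z,Y)Y-4\W(Z,e_1)e_1=-4d^2\,i(0,c',3d').
\]
By \eqref{eq:weak}, this vector lies in $\vv$. But it is orthogonal to $e_1$ and $Y$ and is not a multiple of $Z$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:higher}
A submanifold $M$ of dimension at least three is Codazzi if and only if it is locally an open part of some $L_\Sigma$. If $M$ is totally umbilical or parallel, it is an open part of a totally geodesic $\RP^3$.
\end{proposition}
\begin{proof}
Let $M$ be Codazzi or totally umbilical. It cannot be an almost complex fourfold, since the equation for $d\omega_3$ in a frame with $\omega_3=0$ would have a non-zero $(0,2)$-part. So by Lemma \ref{lem:algebra}, there are standard frames in which $TM$ is spanned by $e_1,e_2,e^{i\vartheta}e_3$. The K\"ahler form of $J$ vanishes on $M$, and hence so does its differential $3\im(\omega_1\wedge\omega_2\wedge\omega_3)$. Thus $\omega$ is real on $M$.

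Let $\psi=\im\kappa$, which is symmetric and trace-free. By \eqref{eq:torsion}, $\psi_{jk}=\sum\psi_{jkl}\omega_l$ with $\psi_{jkl}$ totally symmetric. As $\psi_{13}=\psi_{23}=0$, we get $\psi_{jk3}=0$ and $\psi_{11}+\psi_{22}=0$. By \eqref{eq:LC}, $h(X,Y)=i\psi(X)Y$, so $M$ is minimal. If it is totally umbilical, it is therefore totally geodesic.

If $M$ is parallel, then $h(e_3,\cdot)=0$ gives $h(\nabla_Xe_3,\cdot)=0$. The vectors $\nabla_Xe_3=-\hf X\times e_3$ span $\R e_1\oplus\R e_2$, so again $h=0$.

Write $E_j=(t_j-in_j)/\sqrt2$. By \eqref{eq:MC}, $E_0$ locally describes a surface $\Sigma$ with tangent frame $t_1,t_2$ and normal frame $n_1,n_2$, and $\langle dt_j,n_k\rangle=\psi_{jk}$. Its twistor lift has the frame $(t_1-it_2)/\sqrt2$, $(n_1+in_2)/\sqrt2$. This lift is horizontal, because
\[
\langle d(t_1-it_2),n_1+in_2\rangle=\psi_{11}+\psi_{22}+i(\psi_{12}-\psi_{21})=0.
\]
So $\Sigma$ is superminimal and $M\subset L_\Sigma$ locally.

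Conversely, a tangent space of $L_\Sigma$ is Lagrangian and contains a vertical vector. It is therefore equivalent to $\R^3$ under $\U(2)\times\U(1)$, and $\R^3$ is invariant under \eqref{eq:Weyl}. Hence $L_\Sigma$ is Codazzi.
\end{proof}

\section{Extrinsically homogeneous surfaces}

\begin{proposition}\label{prop:homogeneous}
The two-dimensional orbits of connected Lie subgroups of $\Sp(2)$ are, up to congruence, the two-dimensional orbits of a maximal torus, the complex projective lines, the twisted cubic invariant under the irreducible $\SU(2)$, and $\Sigma_0$.
\end{proposition}
\begin{proof}
All these surfaces are orbits; for the lines, this follows from Section \ref{sec:lines}. Conversely, let $M$ be a two-dimensional orbit. If the group is abelian, it is a maximal torus. Otherwise, its Lie algebra contains $\mathfrak{su}(2)$. Since $\SU(2)$ has no one-dimensional orbits, it fixes $M$ pointwise or is transitive on $M$. In both cases, $M$ passes through the line spanned by a weight vector in $\C^4$.

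The possible representations are $\C^2\oplus\C\oplus\C$, $\C^2\oplus\C^2$ and $S^3\C^2$. In the first two, the fixed point set (if non-empty) and the two-dimensional orbits of weight vectors are projective lines. In the third, there are two orbits of weight vectors. The highest weight gives the twisted cubic. The other orbit is $\Sigma_0$, as $\Sigma_0$ is not $\Jo$-holomorphic.
\end{proof}

\section{Codazzi submanifolds}

\begin{theorem}\label{thm:codazzi}
A submanifold of nearly K\"ahler $\CP^3$ is Codazzi if and only if it is locally congruent to an open part of one of the following:
\begin{enumerate}
\item a twistor fibre or the sphere $\Sigma_0$;
\item a product surface;
\item the twistor lift of a superminimal surface of $\Sph^4$;
\item the Lagrangian $L_\Sigma$ over a superminimal surface $\Sigma$ of $\Sph^4$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:higher}, we may assume that $M$ is a surface. It is Codazzi if and only if its tangent planes are invariant under $\W$. We determine these planes, using \eqref{eq:adapted} at a point.

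Let $ab\ne0$. The plane $\{(a\zeta,b\bar\zeta,0)\}$ is invariant if and only if $\W_{21}=\W_{31}=\W_{32}=\W_{33}=0$. This means $\Omega_{21}=\Omega_{31}=\Omega_{32}=0$ and
\begin{equation}\label{eq:W33}
\tfrac14T-s+(5s-T)|z|^2=0.
\end{equation}
By \eqref{eq:Omegasurface}, $xyz=0$. Suppose $y=0\ne x$, so that $s=\alpha(1-|z|^2)$. Then $z=0$ or $5s=T+\alpha$, and in both cases \eqref{eq:W33} gives $T=4\alpha$, which is impossible. The case $x=0\ne y$ is symmetric. If $x=y=0$, then \eqref{eq:W33} gives $T=0$, and the plane is horizontal and totally real. If $z=0\ne xy$, the equations are $4s=T$ and $5s=2T$. So $T=s=0$, which together with $z=0$ characterises the mixed planes.

Let $(a,b)=(1,0)$. The conditions are $\Omega_{21}=\Omega_{31}=0$, that is, $|x|^2\in\{0,\frac25,1\}$.

The invariant planes thus form five disjoint compact families, and the tangent planes of $M$ stay in one of them. By Section \ref{sec:examples}, horizontal totally real planes do not occur, mixed planes give (2), and horizontal complex planes give (3). Vertical planes give a fibre.

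It remains to consider $\omega=(\ph,0,0)^T$ with $|x|^2=\frac25$. We can choose the frame so that $\xi=(x,0,z)^T$ with positive constants $x,z$. By \eqref{eq:torsion}, $\kappa_{21}$ and $\kappa_{31}$ are multiples of $\ph$, and they determine $h$. The first row of \eqref{eq:xi} shows that $\kappa_{13}$ is imaginary, so $\kappa_{31}=0$. The second row gives $z\kappa_{23}=-x\kappa_{21}$. Hence
\[
0=\Omega_{31}=\kappa_{32}\wedge\kappa_{21}=\tfrac xz\,\bar\kappa_{21}\wedge\kappa_{21},
\]
so $\kappa_{21}=0$. Then $M$ is totally geodesic and is congruent to a part of $\Sigma_0$.

Conversely, the surfaces in (1) are totally geodesic, and those in (2) and (3) have invariant tangent planes.
\end{proof}

\begin{corollary}
A parallel submanifold of nearly K\"ahler $\CP^3$ is totally geodesic or a totally real surface. In the second case, it is one of the parallel surfaces determined in \cite{LMV}.
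\end{corollary}
\begin{proof}
In view of Proposition \ref{prop:higher}, only case (3) has to be examined. In a standard frame with $\omega=(\ph,0,0)^T$ and $\kappa_{21}=A\ph$, we have $h(X,Y)=A\ph(X)\ph(Y)e_2$. By \eqref{eq:LC}, the third component of $(\nabla_Xh)(Y,Z)$ is $-\hf\overline{A\ph(X)\ph(Y)\ph(Z)}$. So $\nabla h=0$ forces $h=0$.
\end{proof}

\section{Totally umbilical submanifolds}

\begin{theorem}\label{thm:umbilical}
A submanifold of nearly K\"ahler $\CP^3$ is totally umbilical if and only if it is congruent to an open part of a complex projective line, of $\Sigma_0$, or of the totally geodesic $\RP^3$.
\end{theorem}

The proof is guided by the classical fact that a totally umbilical submanifold contains the (complex) null geodesics tangent to it. Along these geodesics, the invariants of a surface satisfy a linear system with constant coefficients, and we test an integrability condition on its exponential solutions. We work with formal power series, so no complexification is needed.

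\begin{proof}
The listed submanifolds are totally umbilical. For the converse, Proposition \ref{prop:higher} allows us to assume that $M$ is a surface.

The Codazzi equation gives $\nabla^\perp_XH=(R(X,Y)Y)^\perp$ for orthonormal tangent vectors $X,Y$. Hence a geodesic of $M$, a parallel frame of $TM$ along it, and $H$ together solve an ordinary differential equation. So $M$ is determined near $p$ by $T_pM$ and $H_p$. As $M$ is connected and the listed surfaces are compact, it suffices to prove the claim for one non-empty open subset of $M$.

An almost complex surface is minimal, so if it is totally umbilical, it is totally geodesic. We may therefore assume \eqref{eq:adapted}.

\medskip\noindent\emph{Step 1: the equations.}
Put $n=\pd\alpha=-\pd\beta=\hf\pd T$. By \eqref{eq:kappa} and \eqref{eq:h},
\[
A=B=C=0,\qquad\mu=-\frac n{ab},\qquad p_1=-\frac n{2\alpha},\qquad p_2=-\frac n{2\beta}.
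\]
For the rest of the proof, let $X=ax$, $Y=by$ and $Z=abz$, so that
\begin{equation}\label{eq:norm}
s=|X|^2-|Y|^2,\qquad\beta|X|^2+\alpha|Y|^2+|Z|^2=\alpha\beta.
\end{equation}
With $E=nX/\alpha-\bar nY/\beta+\bar\eta Z$, equation \eqref{eq:xi} becomes
\begin{equation}\label{eq:XYZ}
\begin{aligned}
\pd X&=E+\hf Z,&\pd Y&=0,&\pd Z&=-nZ/\beta-\alpha(\eta-\hf)Y,\\
\pb X&=0,&\pb Y&=E-\hf Z,&\pb Z&=\bar nZ/\alpha-\beta(\eta+\hf)X.
\end{aligned}
\end{equation}
We introduce
\[
q=\bar XY,\qquad u=\bar XZ,\qquad v=Y\bar Z,\qquad k=\alpha\beta\eta+\tfrac14T,\qquad f=5s-\tfrac32T.
\]
Note that $\pd q=0$. Inserting \eqref{eq:kappa} into $\Omega=d\kappa+\kappa\wedge\kappa$, the four equations \eqref{eq:Omegasurface} read
\begin{gather}
\pd n=-(5s-2T)q,\qquad\pd k=(f-\hf)u,\qquad\pb k=-(f+\hf)\bar v,\label{eq:nk}\\
\pd\Big(\frac{\bar n}{\alpha\beta}\Big)=\beta|\eta+\hf|^2-\alpha|\eta-\hf|^2+s-(5s-T)\frac{|Z|^2}{\alpha\beta}.\label{eq:33}
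\end{gather}
Since $k$ has weight zero, we obtain the integrability condition
\begin{equation}\label{eq:int}
\pb\big((f-\hf)u\big)+\pd\big((f+\hf)\bar v\big)=0.
\end{equation}

Fix a point $p$ and a constant $c\ne0$. To a function $F$ of weight $j$ we attach the formal series
\[
\sum_{m\ge0}c^{-j-m}(\pd^mF)(p)\frac{t^m}{m!}\in\C[[t]].
\]
This assignment respects sums and products, and turns $\pd$ into $d/dt$. We denote the series of $F$ by $F$ as well. A function and its conjugate give two separate series.

\medskip\noindent\emph{Step 2: a linear system where $q\ne0$.}
Write $\eta_-=\eta-\hf$ and $\eta_+=\bar\eta+\hf$. From \eqref{eq:XYZ},
\begin{equation}\label{eq:uv}
\pd u+nu/\beta=-q\alpha\eta_-,\qquad\pd v-nv/\alpha=-q\beta\eta_+.
\end{equation}
Multiply these by $\beta$ and $\alpha$ respectively, express $\alpha\beta\eta$ through $k$, and apply $\pd$. Using \eqref{eq:nk}, we get
\begin{equation}\label{eq:uv2}
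\pd^2u=q(u+n),\qquad\pd^2v=q(v+n).
\end{equation}
Next, \eqref{eq:norm}, \eqref{eq:XYZ} and $uv=q|Z|^2$ give
\[
\pd s=n-\frac{nuv}{q\alpha\beta}-\frac{\bar nq}{\alpha\beta}+\eta_+u-\eta_-v.
\]
By \eqref{eq:uv}, this is equivalent to
\begin{equation}\label{eq:nbar}
\frac{q^2\bar n}{\alpha\beta}=q(n-\pd s)+\frac{nuv}{\alpha\beta}-\frac{u\,\pd v}\beta+\frac{v\,\pd u}\alpha.
\end{equation}
We apply $\pd$ to both sides. Put
\[
G=-Tq^2\eta_-\eta_+-q(5s-T)\frac{uv}{\alpha\beta}-qn\Big(\frac u\beta-\frac v\alpha\Big).
\]
By \eqref{eq:33} and \eqref{eq:uv}, the left side gives $G+q^2s-q\,\pd(u+v)$. By \eqref{eq:nk}, \eqref{eq:uv} and \eqref{eq:uv2}, the right side gives $G+q(\pd n-\pd^2s)$. Hence $\pd^2s=q(2T-6s)+\pd(u+v)$.

Choose $c$ with $c^2=q(p)$, so that the series of $q$ is $1$. Then our series satisfy
\begin{equation}\label{eq:linear}
T''=4T-10s,\qquad s''=2T-6s+u'+v',\qquad u''=u+\hf T',\qquad v''=v+\hf T'.
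\end{equation}
The characteristic polynomial is $(\lambda^2-1)(\lambda^2+1)(\lambda^4+4)$. A basis of solutions $(T,s,u,v)$ consists of $(0,0,1,-1)e^{\pm t}$ and
\begin{equation}\label{eq:modes}
(2,\sigma,\delta,\delta)e^{\lambda t},\qquad\sigma=\frac{4-\lambda^2}5,\quad\delta=\frac\lambda{\lambda^2-1},\quad\lambda\in\{\pm i,\pm1\pm i\}.
\end{equation}

\medskip\noindent\emph{Step 3: $q$ vanishes.}
Suppose $q\ne0$ on an open set. Put $e=Z\bar E=\bar nu/\alpha-n\bar v/\beta+\eta|Z|^2$. From \eqref{eq:XYZ} we compute
\begin{align*}
\pb u&=\bar nu/\alpha-\beta(\eta+\hf)|X|^2+e+\hf|Z|^2,\\
\pd\bar v&=-n\bar v/\beta-\alpha(\eta-\hf)|Y|^2+e-\hf|Z|^2,\\
u\,\pb s+\bar v\,\pd s&=se+\hf(|X|^2+|Y|^2)|Z|^2+u\bar v.
\end{align*}
With these and \eqref{eq:norm}, condition \eqref{eq:int} becomes
\begin{multline}\label{eq:int2}
f\Big(3e-\alpha\beta\eta+\hf\big(\alpha|Y|^2-\beta|X|^2\big)\Big)+\hf(\pd\bar v-\pb u)\\
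+5\Big(se+\hf(|X|^2+|Y|^2)|Z|^2+u\bar v\Big)-3(\bar nu+n\bar v)=0.
\end{multline}
All series in this equation are rational expressions in $T,s,u,v$ and their derivatives. Indeed, $\eta$ and $\bar n$ are given by \eqref{eq:uv} and \eqref{eq:nbar}, while
\[
|Z|^2=uv,\qquad|X|^2=\alpha\beta-uv+\alpha s,\qquad|Y|^2=\alpha\beta-uv-\beta s,\qquad\bar v=u|Y|^2.
\]

Assume that one of the solutions \eqref{eq:modes} occurs with non-zero coefficient. Among the exponents of those that occur, take $\lambda$ of largest modulus. It is a vertex of the convex hull of these exponents together with $0$ and $\pm1$. So there is a real linear functional on $\C$, injective on $\mathbb Z[i]$, that is largest at $\lambda$ on this set. Order the exponentials by the value of this functional on the exponent. Then each non-zero quotient of finite exponential sums with exponents in $\mathbb Z[i]$ has a leading term, and leading terms multiply.

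Let $\varepsilon$ be the leading term of $\alpha$, a non-zero multiple of $e^{\lambda t}$. Put $\gamma=\sigma-1-\delta^2$. The leading terms are
\begin{gather*}
\beta\sim-\varepsilon,\qquad n\sim\lambda\varepsilon,\qquad s\sim\sigma\varepsilon,\qquad u,v\sim\delta\varepsilon,\qquad f\sim(1-\lambda^2)\varepsilon,\\
|Z|^2\sim\delta^2\varepsilon^2,\qquad|X|^2,|Y|^2\sim\gamma\varepsilon^2,\qquad\bar n\sim\lambda\gamma\varepsilon^3,\qquad\bar v\sim\gamma\delta\varepsilon^3,\qquad e\sim2\lambda\gamma\delta\varepsilon^3.
\end{gather*}
Moreover, $\eta$ has order at most $\varepsilon^0$, and $\pd\bar v$ and $\pb u$ have order at most $\varepsilon^3$. The coefficient of $\varepsilon^4$ in \eqref{eq:int2} is therefore
\[
\gamma\Big((1-\lambda^2)(6\lambda\delta+1)+10\delta(\sigma\lambda+\delta)-6\lambda\delta\Big)=\gamma\Big(1-9\lambda^2+\frac{10\lambda^2}{(\lambda^2-1)^2}\Big).
\]
For $\lambda^2=-1$, this is $\frac14\cdot\frac{15}2$. For $\lambda^2=\pm2i$, it is $\frac{3\mp4i}{25}\cdot\frac{-11\mp102i}5$. It is never zero, which contradicts \eqref{eq:int2}.

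Hence only the solutions $(0,0,1,-1)e^{\pm t}$ occur. Evaluating at $t=0$ and letting $p$ vary, we find $T=s=u+v=0$ on the open set. Then $n=f=0$, $\alpha=\beta=\hf$ and $u\bar v=-|X|^2|Z|^2$. Equation \eqref{eq:int2} reduces to $|X|^2=2|Z|^2$, and \eqref{eq:norm} gives $|Z|^2=\frac1{12}$. So $u^2=-uv=-q/12$. It follows that $u\ne0$ and $\pd u=0$, which contradicts \eqref{eq:uv2}.

\medskip\noindent\emph{Step 4: conclusion.}
We now know that $q=0$. Shrinking $M$ and reversing its orientation if necessary, we may assume $Y=0$. Then $E=\hf Z$ and $\pd X=Z$. From \eqref{eq:norm}, \eqref{eq:XYZ}, \eqref{eq:nk} and \eqref{eq:int}, we get
\[
\pd n=0,\qquad\pd s=u,\qquad\pd(u/\beta)=0,\qquad\pd\big((5s-3\alpha+1)\bar u\big)=0,\qquad|u|^2=\beta s(\alpha-s).
\]
Suppose $u(p)\ne0$, and take $c=1$. The series of $\alpha$ and $s$ are polynomials, that of $s$ is not constant, and that of $\alpha-s$ is not zero. On the other hand, the series of
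\[
s(\alpha-s)(5s-3\alpha+1)=\frac u\beta\cdot(5s-3\alpha+1)\bar u
\]
is constant. So the series of $5s-3\alpha+1$ vanishes. Its first two derivatives at $t=0$ give $5u=3n$ and $nu=0$ at $p$, a contradiction.

Thus $\bar XZ=0$ everywhere. Since $\pd X=Z$, this forces $Z=0$ and $X\ne0$. Now $E=0$ gives $n=0$, and $\pb Z=0$ gives $\eta=-\hf$. These are the data \eqref{eq:line}, so $M$ is part of a line.
\end{proof}

\section{Minimal totally real surfaces}

\begin{theorem}\label{thm:minimal}
Let $M$ be a minimal surface of nearly K\"ahler $\CP^3$ that is totally real for both $J$ and $\Jo$. Then one of the following holds.
\begin{enumerate}
\item $M$ lies in a totally geodesic $\RP^3$.
\item On an open dense subset, $M$ is locally congruent to a rotation surface $e^{\theta K}\gamma(t)$, where $\gamma$ is a geodesic of the metric
\[
\big(c_1^2(1+x_1^2)+c_2^2(1+x_2^2)-2c_1c_2x_3\big)\,g_{\Sph^2}.
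\]
\end{enumerate}
Conversely, all minimal surfaces of $\RP^3$ and all surfaces in (2) are minimal in $\CP^3$ and totally real for $J$ and $\Jo$.
\end{theorem}
\begin{proof}
The converse follows from Section \ref{sec:examples}. For the direct statement, rescale $\ph$ so that $a=b=1$; the formulas \eqref{eq:Omegasurface} and \eqref{eq:kappa} remain valid. We have $\mu=\eta=p_1=p_2=0$ and $T=s=0$. Put $q=\bar xy$, $u=\bar xz$ and $v=y\bar z$. Equations \eqref{eq:xi} and \eqref{eq:Omegasurface} become
\begin{equation}\label{eq:minxi}
\begin{aligned}
\pd x&=\hf z,&\pd y&=Cx+Bz,&\pd z&=-Ax+\hf y,\\
\pb x&=-\bar Cy+\bar Az,&\pb y&=-\hf z,&\pb z&=-\hf x-\bar By,
\end{aligned}
\end{equation}
\begin{equation}\label{eq:mincodazzi}
|A|=|B|,\qquad\pb A=\bar BC+u,\qquad\pb B=-\bar AC+v,\qquad\pb C=\hf(A+B).
\end{equation}
Differentiating $|x|^2=|y|^2$, we obtain
\begin{equation}\label{eq:ds}
\hf(u+v)-2C\bar q+A\bar u-B\bar v=0.
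\end{equation}
By \eqref{eq:minxi}, we have $\pb(u+v)=-(\bar A+\bar B)q$, $\pb\bar q=\bar A\bar v+\bar B\bar u$, and
\[
\pb\bar u=-\bar Cv+\bar A(|z|^2-|x|^2)+\hf\bar q,\qquad\pb\bar v=\bar Cu+\bar B(|z|^2-|y|^2)-\hf\bar q.
\]
So applying $\pb$ to \eqref{eq:ds} and using \eqref{eq:mincodazzi} yields
\begin{equation}\label{eq:dds}
\re\big((A+B)\bar q+2C(\bar A\bar v+\bar B\bar u)\big)=0.
\end{equation}

Since $\pd x=\hf z$ and $|x|=|y|$, the function $x$ is non-zero on an open dense set. There we fix $\ph$ and the phase of $\xi$ so that $x=y=r>0$. Write $z=r(m+in)$ with $m,n$ real, and
\[
S=A+B=S_1+iS_2,\qquad D=A-B=D_1+iD_2,\qquad\rho=\rho_1\ph+\bar\rho_1\bar\ph.
\]
Equation \eqref{eq:ds} and the difference of the first two rows of \eqref{eq:xi} give
\begin{equation}\label{eq:Crho}
2C=m(1+D)-inS,\qquad4\rho_1=n(1+D)+imS.
\end{equation}
Then $|A|=|B|$ and \eqref{eq:dds} read
\begin{equation}\label{eq:alg}
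S_1D_1+S_2D_2=0,\qquad(1+m^2)S_1+mnD_2=0.
\end{equation}
We treat $m$ and $n$ as functions of weight zero. The rest of \eqref{eq:xi}, and \eqref{eq:mincodazzi}, give
\begin{equation}\label{eq:mn}
\begin{aligned}
4\,\pd m&=-(2+m^2)S-imn(3-D),&\pb S&=-\bar DC+2r^2m,\\
4\,\pd n&=-i(2+n^2)(1-D)+2im^2-mnS,&\pb D&=\bar SC+2ir^2n.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Case 1: $m=0$ on an open set.}
There $S=0$ by \eqref{eq:mn}, and $C=0$ by \eqref{eq:Crho}. The antilinear involution $(w_1,w_2,w_3)\mapsto(\bar w_2,\bar w_1,-\bar w_3)$ then preserves $\omega$, $\kappa$ and $\xi$. It is complex conjugation followed by an element of $\SU(3)$. Apply Lemma \ref{lem:congruence} to $M$ and $\iota(M)$. We obtain an isometry that fixes an open subset of $M$ pointwise and has this involution as its differential there. Minimal surfaces are real analytic, so the isometry fixes all of $M$. The component of its fixed point set that contains $M$ is totally geodesic and three-dimensional. This proves (1).

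\medskip\noindent\emph{Case 2: $m\ne0$ on an open dense set.}
We claim that $D_2=0$ on this set. Suppose $D_2\ne0$ on an open subset, and put $k=mn/(1+m^2)$. By \eqref{eq:alg}, $S=ikD$. Applying $\pb$ and using \eqref{eq:mn}, we find
\begin{equation}\label{eq:real}
(1+k^2)\bar DC+iD\,\pb k=2r^2(m+kn).
\end{equation}
By \eqref{eq:Crho}, $C-\hf m$ is a real multiple of $D$. By \eqref{eq:mn}, $4i\,\pb k-a_0$ is a real multiple of $\bar D$, where
\[
a_0=-3mn\frac{\pd k}{\pd m}+(2m^2-2-n^2)\frac{\pd k}{\pd n}=\frac{2m(m^4-1+m^2n^2-2n^2)}{(1+m^2)^2}.
\]
The imaginary part of \eqref{eq:real} is therefore
\[
0=D_2\Big(\frac{a_0}4-\frac{(1+k^2)m}2\Big)=-D_2\,\frac{m(1+m^2+n^2)}{(1+m^2)^2},
\]
a contradiction. This proves the claim, and \eqref{eq:alg} then gives $S_1=0$.

So $B=-\bar A$, and $C$ and $\rho_1$ are real. Write $\ph=\vartheta_1+i\vartheta_2$. By \eqref{eq:mn}, the $\bar\ph$-coefficients of the differentials of the real functions $m,n,D_1,S_2$ are imaginary. Hence these differentials are multiples of $\vartheta_2$. Moreover, $d\vartheta_2=0$ and $d\vartheta_1=2\rho_1\vartheta_1\wedge\vartheta_2$. So there are coordinates with $\ph=w(t)\,d\theta+i\,dt$, in which $\xi$ and all coefficients of $\omega$ and $\kappa$ depend only on $t$. By Lemma \ref{lem:congruence}, the translations in $\theta$ are induced by a one-parameter group $e^{\theta K}\subset\SO(5)$.

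The reflection $\theta\mapsto-\theta$ takes $\ph$ to $-\bar\ph$. It takes $(\omega,\kappa)$ to $(U\omega,U\kappa U^{-1})$, where
\[
U=-\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}\in\SU(3),\qquad U\xi=-\xi.
\]
By Lemma \ref{lem:congruence} again, it is induced by an involution $\sigma\in\SO(5)$ with $\sigma K\sigma=-K$. This involution fixes the curve $\gamma=\{\theta=0\}$, and along $\gamma$ its differential is $U$. On the horizontal space, $U$ has the complex eigenvalues $1$ and $-1$. So $\sigma$ is conjugate to $\diag(1,1,1,-1,-1)$, whose fixed point set in $\CP^3$ consists of the two twistor lifts of a great sphere. Let $\ell$ be the one containing $\gamma$. As $K$ interchanges the two eigenspaces of $\sigma$, the singular value decomposition brings it to the form of Section \ref{sec:rotation}. Proposition \ref{prop:rotation} now gives (2).
\end{proof}

\begin{corollary}\label{cor:tori}
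There are infinitely many pairwise non-congruent minimal totally real immersed tori in nearly K\"ahler $\CP^3$ that are not extrinsically homogeneous and lie in no totally geodesic $\RP^3$.
\end{corollary}
\begin{proof}
Let $c_1>c_2>0$ be coprime integers. Then \eqref{eq:K} is positive, and $e^{\theta K}$ is periodic. By the Lusternik--Schnirelmann theorem (see \cite{Grayson}), every smooth metric on $\Sph^2$ has three simple closed geodesics. So the metric of Theorem \ref{thm:minimal} has one, say $\gamma$, that differs from the great circles $x_1=0$ and $x_2=0$. It generates a minimal totally real torus $M$.

The projection of $M$ to $\Sph^4$ spans a $K$-invariant subspace of $\R^5$. By the choice of $\gamma$, this subspace contains $u_1,n_1,u_2,n_2$. A totally geodesic $\RP^3$ projects to a great two-sphere, so it cannot contain $M$.

Each tangent plane of $M$ contains exactly one horizontal line, and $K$ is orthogonal to it. Let $K'\in\mathfrak{so}(5)$ be another field that is tangent to $M$ and orthogonal to these lines. Then $K'=FK$ along $M$, and the Killing equation shows that $F$ is constant. The zero set of a non-zero element of $\mathfrak{so}(5)$ is almost complex of dimension at most two, so $K'=FK$ in $\mathfrak{so}(5)$. Hence $c_1/c_2$ is a congruence invariant of $M$.

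If $M$ were homogeneous, it would be an orbit of a maximal torus by Proposition \ref{prop:homogeneous}. The Lie algebra of that torus would contain a non-zero $K'$ as above, so the torus would be the centraliser of $K$. Then $|x_1|$, $|x_2|$ and $x_3$ would be constant along $\gamma$, which is impossible.
\end{proof}

\begin{remark}
The two homogeneous minimal tori of \cite{LMV} are rotation surfaces. They correspond to $c_2=0$ with $\gamma=\{x_1=0\}$, and to $c_1=c_2$ with $\gamma=\{x_3=\frac14(\sqrt{17}-5)\}$.

The assumption on $\Jo$ in Theorem \ref{thm:minimal} is what provides the algebraic relations \eqref{eq:ds} and \eqref{eq:dds}. Without it, the equation for $\Omega_{33}$ gives only $|B|^2-|A|^2=s(5|z|^2-1)$, and we have not been able to decide whether solutions with $s\not\equiv0$ exist.
\end{remark}

\end{document}
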